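\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm}
\usepackage[margin=1.02in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)},ref=\roman*,leftmargin=*,topsep=4pt,itemsep=3pt,parsep=0pt}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Mon}{\mathfrak C}
\newcommand{\law}{\mathcal L}
\title{A short proof of the idempotent measure theorem\\ for NIP groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
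\begin{document}
\maketitle

\begin{abstract}
Chernikov recently proved that an idempotent generically stable Keisler measure on a type-definable group in an NIP theory is the unique translation-invariant measure on its stabilizer. We give a simpler proof. A short induction shows that the products of consecutive terms of a Morley sequence again form a Morley sequence. The Sauer--Shelah lemma then shows that $(x,xy)$ and $(xy,x)$ have the same law, and the theorem follows from this identity.
\end{abstract}

\section{Introduction}

On a compact group, the regular Borel probability measures satisfying $\mu*\mu=\mu$ are the Haar measures of the closed subgroups~\cite{KI,Wendel}. The same description, with compact subgroups, holds for locally compact groups~\cite{Pym}.

Chernikov and Gannon proved a counterpart for Keisler measures in stable theories~\cite[Theorem~5.8]{CG}. With Krupi\'nski, they asked whether an idempotent frequency interpretation (fim) measure on a type-definable group must concentrate on its stabilizer, and showed that it does when the group is abelian~\cite[Problem~3.41 and Theorem~3.45]{CGK}. Hoffmann treated virtually solvable definable groups~\cite[Corollary~4.8]{Hof}. Chernikov~\cite{Che} then settled the question for NIP theories, where the fim measures are the generically stable ones. Hoffmann's subsequent work on NATP theories~\cite{HofNATP} uses the main technical lemma of~\cite{Che}.

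We give a simpler proof of Chernikov's theorem.

\begin{theorem}[{\cite[Theorem~1.1]{Che}}]\label{thm:main}
In an NIP theory, let $\mu$ be a global generically stable Keisler measure on a type-definable group $G$. Its right stabilizer $H\coloneqq\Stab_{\mathrm r}(\mu)$ is type-definable, and $\mu*\mu=\mu$ holds exactly when $\mu$ concentrates on $H$. When these conditions hold:
\begin{enumerate}
\item\label{main:sym} $\mu$ equals its pushforward $\mu^{-1}$ under inversion, and $H=\Stab_\ell(\mu)$;
\item\label{main:unique} every global measure which concentrates on $H$ and is left-$H$-invariant or right-$H$-invariant equals $\mu$;
\item\label{main:fsg} $H$ has finitely satisfiable generics.
\end{enumerate}
\end{theorem}

The argument is easiest to describe when $\mu$ is a type. Let $x_1,x_2,\ldots$ be a Morley sequence. We show that the products $c_j=x_jx_{j+1}$ also form a Morley sequence (Lemma~\ref{lem:chain}). The partial products $x_1\cdots x_j$ have the form $c_1c_3c_5\cdots$ for even $j$ and $x_1\cdot c_2c_4c_6\cdots$ for odd $j$. So once $x_1$ is removed from the odd ones, an even and an odd subsequence have the same joint type however their indices interleave. If a formula $\varphi$ distinguished $(x,xy)$ from $(xy,x)$, then $\varphi(u,tv)$ would read off the interleaving at $t=x_1$, and would have the independence property. Hence the two pairs have the same type (Proposition~\ref{prop:swap}), and it follows that $(xy,y)$ is a Morley pair (Corollary~\ref{cor:shear}).

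The plan of proving independence of overlapping products and then applying NIP to two sequences of partial products is Chernikov's. So is the device of factoring one long word in many ways inside an induction. We simplify his proof in three places.

First, our induction hypothesis allows any number of extra variables inside the last product. It starts from an empty case, and no variable is ever replaced by a group element. This removes the passage between measures and their fibres over a support, the identity $\mu*\delta_b*\mu=\mu$, and its iterates \cite[Lemmas~2.6 and~3.4, Corollary~3.5]{Che}, all of which enter the proof of \cite[Lemma~3.6]{Che}.

Second, the NIP step in~\cite{Che} yields only $\mu^{-1}=\mu$, and must be applied again to the auxiliary idempotents $\delta_b*\mu$. Comparing $(x,xy)$ with $(xy,x)$ gives inversion invariance and generic transitivity together, so no second idempotent is needed.

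Third, a finite counting estimate replaces the appeal to indiscernible measures and to Ben Yaacov's theorem that randomization preserves NIP~\cite{BY}.

We assume only the basic properties of generically stable measures in Fact~\ref{fact:gs} and the Sauer--Shelah lemma. Lemma~\ref{lem:average} and the implications in Section~\ref{sec:stab} are known from~\cite{CGK}, and we include their proofs.

\section{Generically stable measures, words and averaging}

Throughout, $\Mon$ is a monster model of an NIP theory, $M\preccurlyeq\Mon$ is small, and $G$ is a group type-definable over $M$. We extend multiplication and inversion to $M$-definable maps on the ambient sort, keeping the usual notation. All measures are global Keisler measures. A measure \emph{concentrates on} a type-definable set if every definable superset of that set has measure one.

\begin{definition}
A \emph{definable predicate} over a small set $A$ is a uniform limit of real-valued functions which take finitely many values and have $A$-definable fibres. It can be integrated against any measure. A measure $\nu$ is \emph{definable} over $M$ if $c\mapsto\nu(\varphi(x;c))$ is a definable predicate over $M$ for each $\varphi\in L(M)$. Its \emph{Morley product} with a measure $\lambda$ is then
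\begin{equation}\label{eq:morley}
 (\nu\otimes\lambda)(\theta(x,y))\coloneqq\int\nu(\theta(x,b))\,d\lambda(b),
\end{equation}
and $\nu^{(n)}$ is the product of $n$ copies of $\nu$. If $\nu$ is also finitely satisfiable in $M$, it is \emph{generically stable} over $M$.

For measures concentrating on $G$, put $(\nu*\lambda)(\varphi)\coloneqq(\nu\otimes\lambda)(\varphi(xy))$. The subgroups $\Stab_{\mathrm r}(\nu)$ and $\Stab_\ell(\nu)$ consist of those $g\in G$ for which $x\mapsto xg$, respectively $x\mapsto gx$, preserves $\nu$.
\end{definition}

\begin{fact}[{\cite{HPS}; see also \cite[Chapter~7]{Simon}}]\label{fact:gs}
Let $\nu$ be generically stable over $M$.
\begin{enumerate}
\item\label{gs:powers} Each $\nu^{(n)}$ is generically stable over $M$ and invariant under permutations of its $n$ coordinates, and $\nu^{(m)}\otimes\nu^{(n)}=\nu^{(m+n)}$.
\item\label{gs:fim} \textup{(The fim property, \cite[Theorem~3.2]{HPS}.)} Let $\varphi(x;y)\in L(\Mon)$ and $\varepsilon>0$. For every sufficiently large $r$ there is a formula $\Theta(x_1,\ldots,x_r)$ with $\nu^{(r)}(\Theta)>1-\varepsilon$ such that
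\[
 \Bigl|\frac1r\sum_{i=1}^r\1_{\varphi(a_i;c)}-\nu(\varphi(x;c))\Bigr|<\varepsilon
 \qquad\text{for all }\bar a\models\Theta\text{ and all }c.
\]
\end{enumerate}
\end{fact}

From now on $\mu$ is a measure concentrating on $G$ and generically stable over $M$.

\begin{definition}
A \emph{letter} is a variable of the sort of $G$, and a \emph{word} is a group term in letters. A finite tuple $U$ of words in $n$ letters is an $M$-definable map. Its \emph{law} $\law(U)$ is the pushforward of $\mu^{(n)}$, that is, $\law(U)(\varphi)\coloneqq\mu^{(n)}(\varphi(U))$. We write $U\sim V$ if $\law(U)=\law(V)$. An $m$-tuple $U$ is \emph{Morley} if $\law(U)=\mu^{(m)}$. The empty tuple counts as Morley.
\end{definition}

By Fact~\ref{fact:gs}(\ref{gs:powers}), a law is unchanged if the letters are listed in another order or unused letters are added, and every tuple of distinct letters is Morley. Rewriting words by the group axioms does not change a law either: the old and new maps agree on a definable superset of $G^n$, which has measure one by compactness.

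\begin{remark}\label{rem:rules}
We use four rules, in which $U$, $V$ and $F$ are tuples of words.
\begin{enumerate}[label=\textup{(R\arabic*)},ref=\textup{(R\arabic*)}]
\item\label{r:subst} If $U\sim V$, then $F(U)\sim F(V)$. This holds because pushforwards compose.
\item\label{r:fresh} A Morley tuple stays Morley if we permute or delete entries, or append a letter $z$ that does not occur in it. This follows from Fact~\ref{fact:gs}(\ref{gs:powers}), since $\law(U,z)=\law(U)\otimes\mu$ by~\eqref{eq:morley}.
\item\label{r:part} If $(U,V)$ and $F(\bar v)$ are Morley, where $\bar v$ is a tuple of $|V|$ distinct letters, then $(U,F(V))$ is Morley. To see this, take new letters $\bar u$ with $(U,V)\sim(\bar u,\bar v)$. Then $(U,F(V))\sim(\bar u,F(\bar v))$ by~\ref{r:subst}, and the latter is Morley by~\ref{r:fresh}.
\item\label{r:blocks} If $\mu*\mu=\mu$, then the products over pairwise disjoint nonempty blocks of entries of a Morley tuple form a Morley tuple. Idempotence says that the word $xy$ is Morley, so \ref{r:fresh} and~\ref{r:part} let us repeatedly replace two entries by their product.
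\end{enumerate}
\end{remark}

The next lemma is a consequence of~\cite[Theorem~3.13]{CGK}. The direct proof is that of~\cite[Lemma~2.5]{Hof}.

\begin{lemma}\label{lem:average}
Let $U$ and $V$ be tuples of words, with $V$ Morley. Suppose that for every $r$ there are tuples of words $U_1,\ldots,U_r$ of length $|U|$ and a tuple of words $W$ such that $(U_1,\ldots,U_r)$ is Morley and $(U_i,W)\sim(U,V)$ for all $i$. Then $(U,V)$ is Morley.
\end{lemma}
\begin{proof}
We may assume that $U$ is nonempty. Put $\nu\coloneqq\mu^{(|U|)}$. Given $\varphi(u;v)\in L(\Mon)$ and $\varepsilon>0$, take $r$ and $\Theta$ for $\nu$ from Fact~\ref{fact:gs}(\ref{gs:fim}). Consider the following function of the letters:
\[
 \frac1r\sum_{i=1}^r\1_{\varphi(U_i;W)}-\nu(\varphi(u;W)).
\]
Its absolute value is at most $1$ everywhere. It is less than $\varepsilon$ on the set defined by $\Theta(U_1,\ldots,U_r)$, which has measure $\nu^{(r)}(\Theta)>1-\varepsilon$. Its integral is $\law(U,V)(\varphi)-(\nu\otimes\law(V))(\varphi)$, so this difference has absolute value at most $2\varepsilon$. Hence $\law(U,V)=\nu\otimes\law(V)=\mu^{(|U|+|V|)}$.
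\end{proof}

We also need the standard bound on the Rademacher averages of a VC class (see \cite[Lemmas~6.10 and~26.8]{SB}). Related mean width estimates underlie~\cite{BY}. Write $\mathbb E_\sigma$ for the average over $\sigma\in\{-1,1\}^n$.

\begin{fact}\label{fact:vc}
For every $\psi(w;t)\in L(\Mon)$ there are numbers $\rho_n\to0$ such that for all $a_1,\ldots,a_n$,
\[
 \mathbb E_\sigma\max_t\frac1n\sum_{i=1}^n\sigma_i\1_{\psi(a_i;t)}\leq\rho_n .
\]
\end{fact}
\begin{proof}
By NIP and the Sauer--Shelah lemma, there is $d$, depending only on $\psi$, such that the vector $(\1_{\psi(a_i;t)})_{i\leq n}$ takes at most $(n+1)^d$ values as $t$ varies. Let $R$ be the left-hand side. Applying Jensen's inequality and bounding the maximum by the sum over these vectors gives $e^{\sqrt nR}\leq(n+1)^d\cosh(n^{-1/2})^n\leq(n+1)^de^{1/2}$. So $\rho_n\coloneqq(d\log(n+1)+1)/\sqrt n$ works.
\end{proof}

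\section{Products of consecutive letters}

In this section and the next, assume that $\mu*\mu=\mu$. For $k\geq0$ put
\[
 C_k(x_1,\ldots,x_{k+1})\coloneqq(x_1x_2,\ x_2x_3,\ \ldots,\ x_kx_{k+1}),
\]
so that $C_0$ is empty. Only the case $n=0$ of the following lemma is used later. The extra letters $\bar y$ are there to carry the induction.

\begin{lemma}\label{lem:chain}
Let $k,n\geq0$, and let $\bar x=(x_1,\ldots,x_k)$, $\bar y=(y_1,\ldots,y_n)$ and $z$ be distinct letters. Then
\[
 \bigl(C_k(\bar x,\ y_1\cdots y_nz),\ \bar y\bigr)
\]
is Morley. In particular, $(x_1x_2,x_2x_3,\ldots,x_kx_{k+1})$ is Morley.
\end{lemma}
\begin{proof}
We use induction on $k$, for all $n$ at once. For $k=0$ the tuple is $\bar y$. Assume the lemma for $k$, and write $v$ for $x_{k+1}$. Up to order, the tuple for $k+1$ is $(U,V)$, where
\[
 U\coloneqq\bigl(C_k(\bar x,v),\ \bar y\bigr),\qquad V\coloneqq vy_1\cdots y_nz .
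\]
The word $V$ is Morley by~\ref{r:blocks}. We verify the other hypotheses of Lemma~\ref{lem:average}. Given $r$, take $r$ disjoint copies $(\bar x^i,v^i,\bar y^i)$ of $(\bar x,v,\bar y)$ in new letters, and put
\[
 B_i\coloneqq v^iy^i_1\cdots y^i_n,\qquad
 U_i\coloneqq\bigl(C_k(\bar x^i,\ B_1\cdots B_{i-1}v^i),\ \bar y^i\bigr),\qquad
 W\coloneqq B_1\cdots B_rz .
\]

The tuple
\[
 \bigl(\bar x^i,\ \ B_1\cdots B_{i-1}v^i,\ \ \bar y^i,\ \ B_{i+1}\cdots B_rz\bigr)
\]
is Morley by~\ref{r:blocks}. Substituting it for $(\bar x,v,\bar y,z)$ turns $(U,V)$ into $(U_i,W)$. Thus $(U_i,W)\sim(U,V)$ by~\ref{r:subst}.

Next, $B_1\cdots B_{i-1}$ is a product of distinct letters. Apply the induction hypothesis with these letters as $\bar y$ and with $v^i$ as $z$. It says that
\[
 \bigl(C_k(\bar x^i,\ B_1\cdots B_{i-1}v^i),\ (v^j,\bar y^j)_{j<i}\bigr)
\]
is Morley. The letters in $\bar y^i$ and in $\bar x^1,\ldots,\bar x^{i-1}$ do not occur here, so by~\ref{r:fresh} the tuple $(U_i,\bar s)$ is Morley, where $\bar s\coloneqq(\bar x^j,v^j,\bar y^j)_{j<i}$. Now $(U_1,\ldots,U_{i-1})$ is a tuple of words in $\bar s$. If it is Morley, then so is $(U_i,U_1,\ldots,U_{i-1})$, by~\ref{r:part}. Taking $i=1,\ldots,r$ in turn shows that $(U_1,\ldots,U_r)$ is Morley. By Lemma~\ref{lem:average}, $(U,V)$ is Morley.
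\end{proof}

\begin{remark}
The case $k=n=1$ is the first assertion of~\cite[Lemma~3.1]{Hof}. The case $n=0$ recovers \cite[Lemma~3.6]{Che}, which says that $(x_{j-1}y_jx_j,\,y_j)_{1\leq j\leq k}$ is Morley. Replacing each $y_j$ by a product $y_j'y_j''$ of new letters preserves the law of that tuple. Its entries become $(x_{j-1}y_j')(y_j''x_j)$ and $y_j'y_j''$, so \ref{r:blocks} applies to the consecutive products of $x_0,y_1',y_1'',x_1,\ldots,x_k$.
\end{remark}

\section{Exchanging two partial products}

\begin{proposition}\label{prop:swap}
For distinct letters $x$ and $y$, we have $(x,xy)\sim(xy,x)$.
\end{proposition}
\begin{proof}
Fix $\varphi(u,v)\in L(\Mon)$ and put $\alpha_1\coloneqq\law(x,xy)(\varphi)$ and $\alpha_{-1}\coloneqq\law(xy,x)(\varphi)$. For $n\geq1$, $\sigma\in\{-1,1\}^n$ and $1\leq i\leq n$, define
\[
 P_i\coloneqq x_1x_2\cdots x_{4i},\qquad Q^\sigma_i\coloneqq x_2x_3\cdots x_{4i+\sigma_i}.
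\]
The word $x_1Q_i^\sigma$ is $P_i$ with one letter appended if $\sigma_i=1$, and with its last letter removed if $\sigma_i=-1$. Hence, by \ref{r:blocks} and~\ref{r:subst},
\begin{equation}\label{eq:sign}
 \law(P_i,\,x_1Q_i^\sigma)(\varphi)=\alpha_{\sigma_i}.
\end{equation}

We claim that $\lambda\coloneqq\law\bigl((P_i,Q_i^\sigma)_{i\leq n}\bigr)$ does not depend on $\sigma$. Put $c_j\coloneqq x_jx_{j+1}$. Then $P_i$ is the product of the first $2i$ terms of $c_1,c_3,c_5,\ldots$, and $Q_i^\sigma$ is the product of the first $2i$ or $2i-1$ terms of $c_2,c_4,c_6,\ldots$. In both sequences the number of terms is positive and strictly increasing in $i$. So we can write
\[
 P_i=D_1\cdots D_i,\qquad Q_i^\sigma=E_1\cdots E_i,
\]
where $D_1,\ldots,D_n,E_1,\ldots,E_n$ are products over disjoint nonempty blocks of the $c_j$. By Lemma~\ref{lem:chain} and~\ref{r:blocks}, these $2n$ words have joint law $\mu^{(2n)}$ for every $\sigma$. The claim follows from~\ref{r:subst}.

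Consider the definable function with finitely many values
\[
 g_\sigma\bigl((u_i,v_i)_{i\leq n}\bigr)\coloneqq\max_t\frac1n\sum_{i=1}^n\sigma_i\1_{\varphi(u_i,\,tv_i)},
\]
where $t$ ranges over the ambient sort of $G$. Evaluate it at $(P_i,Q_i^\sigma)_{i\leq n}$ and bound the maximum from below by the value at $t=x_1$. Integrating and using~\eqref{eq:sign}, we get
\[
 \frac1n\sum_{i=1}^n\sigma_i\alpha_{\sigma_i}\leq\int g_\sigma\,d\lambda .
\]
Now average over $\sigma$. Since $\lambda$ does not depend on $\sigma$, Fact~\ref{fact:vc} for $\psi(u,v;t)\coloneqq\varphi(u,tv)$ gives
\[
 \frac{\alpha_1-\alpha_{-1}}2\leq\int\mathbb E_\sigma g_\sigma\,d\lambda\leq\rho_n .
\]
Letting $n\to\infty$ yields $\alpha_1\leq\alpha_{-1}$. The same argument for $\neg\varphi$ yields the reverse inequality.
\end{proof}

\begin{corollary}\label{cor:shear}
We have $\mu^{-1}=\mu$, and $(xy,y)$ is Morley.
\end{corollary}
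\begin{proof}
Applying $(u,v)\mapsto(u,u^{-1}v)$ to both pairs in Proposition~\ref{prop:swap} gives $(x,y)\sim(xy,y^{-1})$. So $(xy,y^{-1})$ is Morley. In particular the word $y^{-1}$ is Morley, which means that $\mu^{-1}=\mu$. By~\ref{r:part} we may therefore invert the second entry of $(xy,y^{-1})$.
\end{proof}

When $\mu$ is a type, the second assertion is its generic transitivity \cite[Corollary~1.2]{Che}.

\section{The stabilizer and its invariant measure}\label{sec:stab}

The theorem now follows from Corollary~\ref{cor:shear} by \cite[Fact~3.35, Proposition~3.37, Remarks~3.30 and~3.39]{CGK}. For completeness we derive it directly from Fact~\ref{fact:gs}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M$ large enough that $G$ and $\mu$ are as in Section~2. For $\varphi(x;z)\in L$ put
\[
 \Delta_\varphi(b)\coloneqq\sup_c\bigl|\mu(\varphi(xb;c))-\mu(\varphi(x;c))\bigr|.
\]
This is a definable predicate over $M$, because $\mu$ is definable and taking a supremum over a variable preserves definable predicates. The group $H$ is the set of common zeros of the $\Delta_\varphi$ in $G$, so it is type-definable over $M$. If $\mu$ concentrates on $H$, then for every $\theta\in L(\Mon)$,
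\[
 (\mu*\mu)(\theta)=\int\mu(\theta(xb))\,d\mu(b)=\mu(\theta).
\]

Suppose from now on that $\mu*\mu=\mu$. Start with the letters $(x_1,\ldots,x_r,y)$ and replace $(x_i,y)$ by $(x_iy,y)$ for each $i$ in turn. By Corollary~\ref{cor:shear} and~\ref{r:part}, the resulting tuple $(x_1y,\ldots,x_ry,y)$ is Morley. Given $\varphi$ and $\varepsilon>0$, use Fact~\ref{fact:gs}(\ref{gs:fim}) to choose, with the same $r$, a formula $\Theta$ for $\varphi(x;z)$ and a formula $\Theta'$ for $\varphi'(x;y,z)\coloneqq\varphi(xy;z)$. The set of $(\bar a,b)$ satisfying
\[
 \Theta(a_1b,\ldots,a_rb)\wedge\Theta'(a_1,\ldots,a_r)
\]
has $\mu^{(r+1)}$-measure greater than $1-2\varepsilon$. For such $(\bar a,b)$ and any $c$, the number $\frac1r\sum_i\1_{\varphi(a_ib;c)}$ is within $\varepsilon$ of both $\mu(\varphi(x;c))$ and $\mu(\varphi(xb;c))$, so $\Delta_\varphi(b)\leq2\varepsilon$. Thus $\int\Delta_\varphi\,d\mu\leq4\varepsilon$ for every $\varepsilon>0$, and the integral is zero. By compactness, $\mu$ concentrates on the zero set of each $\Delta_\varphi$, and hence on $H$.

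(\ref{main:sym}) Corollary~\ref{cor:shear} gives $\mu^{-1}=\mu$. Since $(gx)^{-1}=x^{-1}g^{-1}$, it follows that $g\in\Stab_\ell(\mu)$ if and only if $g^{-1}\in H$. So $\Stab_\ell(\mu)=H$.

For the remaining parts, note that $\mu^{(r)}$ concentrates on $H^r$. Hence any formula $\Theta$ given by Fact~\ref{fact:gs}(\ref{gs:fim}) for $\mu$ and $\varepsilon<1$ is satisfied by a tuple from $H^r$.

(\ref{main:unique}) Let $\nu$ be left-$H$-invariant and concentrate on $H$. Given $\theta(x)\in L(\Mon)$ and $0<\varepsilon<1$, choose such a tuple $\bar h\in H^r$ for the formula $\theta(xy)$ with parameter variable $y$. For $b\in H$ we have $\mu(\theta(xb))=\mu(\theta)$, and therefore
\[
 \Bigl|\frac1r\sum_{i=1}^r\1_{\theta(h_ib)}-\mu(\theta)\Bigr|<\varepsilon .
\]
This is a definable condition on $b$, so it holds on a set of $\nu$-measure one. Integrating and using left invariance gives $|\nu(\theta)-\mu(\theta)|\leq\varepsilon$. Thus $\nu=\mu$. If instead $\nu$ is right-$H$-invariant, this argument applies to $\nu^{-1}$, so $\nu=\mu^{-1}=\mu$.

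(\ref{main:fsg}) Let $N\supseteq M$ be a small model containing such a tuple from $H$ for each $L$-formula and each rational $\varepsilon\in(0,1)$. Then every definable set of positive $\mu$-measure meets $H(N)$. Let $p$ be a global type containing all formulas of $\mu$-measure one. It concentrates on $H$, and all its formulas have positive measure. By~(\ref{main:sym}), the same holds for $hp$ whenever $h\in H$. So every left translate of $p$ by an element of $H$ is finitely satisfiable in $H(N)$, which means that $H$ has finitely satisfiable generics.
\end{proof}

\section*{AI methodology}
This note and its proofs were produced by an AI model (Claude), starting from the text of~\cite{Che}.

\end{document}
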